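\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bg{\mathbf{g}}
\def\bm{\mathbf{m}}
\def\bR{\mathbf{R}}
\def\bG{\mathbf{G}}
\def\Ric{\mathbf{Ric}}
\def\bd{\mathbf{D}}
\def\bT{\mathbf{T}}
\def\bN{\mathbf{N}}
\def\Nb{\underline{N}}
\def\Lb{\underline{L}}
\def\lb{\underline{\ell}}
\def\chib{\underline{\chi}}
\def\etab{\underline{\eta}}
\def\rb{\underline{r}}
\def\tir{\tilde r}
\def\tit{\tilde t}
\def\M{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\p{\partial}
\def\ve{\varepsilon}
\def\les{\lesssim}
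\def\bt{\langle t\rangle}
\def\sn{\slashed{\nabla}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Global intrinsic hyperboloids]{Global intrinsic hyperboloids in\\ Einstein Klein-Gordon spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang introduced the intrinsic hyperboloids, the level sets of proper time from a point, for the Einstein Klein-Gordon equations. Assuming that they exist, she estimated them in a Schwarzschild exterior region. We prove that they exist globally, from every point of the future development, in all the small solutions constructed by Ionescu and Pausader. No Schwarzschild exterior is needed. For a vertex in a bounded region we estimate the hyperboloids in its whole future, and show that along each of them the Hawking mass tends to the Bondi mass of the asymptotic cone.

In a Schwarzschild zone we find the exact leading term of the radial comparison, which corrects two of the rates stated by Wang. We also show that a scale invariant smallness condition suffices for the foliation to exist, and that the rate in its curvature bound is optimal.
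\end{abstract}
\maketitle

\section{\bf Introduction}

We study the level sets of proper time in small solutions of the Einstein Klein-Gordon system
\begin{equation}\label{ekg}
\bR_{\alpha\beta}=\p_\alpha\phi\,\p_\beta\phi+\tfrac12\phi^2\bg_{\alpha\beta},\qquad \Box_\bg\phi=\phi .
\end{equation}

In Minkowski space, Klainerman \cite{K} obtained the decay of Klein-Gordon fields from energies on the hyperboloids $t^2-r^2=\rho^2$, without the scaling vector field. In a curved spacetime, Wang \cite{W} replaced these surfaces by the level sets $\cH_\rho$ of the Lorentzian distance from a vertex $O$. They carry Lorentz boosts adapted to the metric. However, they are smooth only as long as $\exp_O$ is a diffeomorphism, and they accumulate on the light cone $\mathcal C_0$ of $O$.

The main result of \cite{W}, Theorem 5.12 there, concerns data which are exactly Schwarzschild outside a ball, one particular vertex, and the part $Z^s$ of its future where the metric is still Schwarzschild. Assuming that the foliation exists up to a given proper time, it compares the radial normal, the radius and the retarded time of the hyperboloids with the Schwarzschild ones, and it bounds their second fundamental form $k$. As an application, the Hawking mass is shown to tend to the Schwarzschild mass. The global existence of the foliation is announced in \cite{W} for the same data and vertex, and is deferred to a companion paper.

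The stability of Minkowski space for \eqref{ekg} has been proved in wave coordinates, by LeFloch and Ma \cite{LM1} for data with a Schwarzschild exterior, and by Ionescu and Pausader \cite{IP} and LeFloch and Ma \cite{LM2} without that restriction. These proofs do not use intrinsic hyperboloids. In \cite{IP} it is also shown that causal geodesics are asymptotically straight, and an approximate optical function and a Bondi energy are constructed. In vacuum, global foliations by exact null cones are constructed in \cite{CK}, and by Luk, Oh and Warnick \cite{LOW} from the points of a central geodesic; see also \cite{L}. Local bounds on radii of injectivity are given in \cite{KR,CL}. The limit of the Hawking mass along exact or approximate null cones in vacuum is studied in \cite{CK} and by He and Lindblad \cite{HL}. We know of no proof that the intrinsic hyperboloids exist globally for general small data, and of no estimates for them where radiation reaches null infinity.

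We prove the following. The first three statements make up Theorem \ref{main}, and they hold for every solution of \cite{IP}.
\begin{enumerate}
\item For \emph{every} point $O$ of the future development, $\exp_O$ is a diffeomorphism of the closed future cone onto $J^+(O)$. The future development cannot be replaced by the whole spacetime unless the metric is flat (Remark \ref{whole}).
\item For $O$ in a bounded region, the Hessian of $-\rho^2/2$ equals $\bg+O(\ve\bt^{-1+5\delta})$ in all of $J^+(O)$, uniformly up to the cone. Here $\ve$ is the size of the data and $\delta$ is a small loss inherited from \cite{IP}. This gives a counterpart of each estimate of \cite[Theorem 5.12]{W}.
\item For such $O$, the Hawking mass converges along every $\cH_\rho$ to the Bondi mass of $\mathcal C_0$.
\item In the setting of \cite{W}, the foliation of $Z^s$ exists and the radial comparison has an explicit leading term (Theorem \ref{schw}). The bound on the radial component of $k-\rho^{-1}\underline g$ improves by a factor $\rho^2t^{-2}\log t$. On the other hand, the rates $t^{-4}$ and $t^{-2}$ in the first two estimates of \cite[Theorem 5.12]{W} are false in general. The sharp rates are $t^{-2}$ and $t^{-1}$ (Remark \ref{false}).\footnote{All references to \cite{W} are to the arXiv version of July 2016. We have not compared it with the journal version.}
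\item With no field equations, the foliation from the origin exists under a scale invariant smallness condition. No slower rate for the curvature suffices (Theorem \ref{crit} and Remark \ref{opt}).
\end{enumerate}

The difficulty in (1) comes from geodesics which cross the outgoing radiation at a large time $t$. The weighted integral of the tidal force along them is bounded only by $\ve t^{\delta}$, which is not small. Its worst part, however, is a total derivative along the geodesic, and can be removed by an integration by parts in the index form. Geodesics nearly tangent to the outgoing cones are handled by the null structure, together with an integral bound modelled on Alinhac's ghost weight \cite{A}. For (3) we replace the Hawking mass by a quantity of Brown--York type, whose variation involves no derivative of $k$. A related comparison at spatial infinity is made in \cite{SWW}.

We do not improve the stability theorem itself, which we use as an input. We do not estimate derivatives of $k$, and we do not claim that the multiples of $\delta$ in our exponents are optimal.

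Section 2 sets up the geometry. Section 3 states the main theorem and checks its hypotheses for \eqref{ekg}. The foliation is constructed in Section 4 and estimated in Section 5. Section 6 treats the mass.

\section{\bf Intrinsic hyperboloids}

Let $\bg=\bm+h$ be a smooth Lorentzian metric on $\M=\{(t,x)\in\mathbb R^{1+3}:t\ge0\}$, where $\bm$ is the Minkowski metric. We write $r=|x|$, $\hat x=x/r$ and $\bt=1+t$, and $\Sigma_t$ denotes a level set of $t$. The derivative $\p$ and the norm $|\cdot|$ refer to Cartesian components. We denote the connection by $\bd$, the Einstein tensor by $\bG$, and put $\Gamma(X,Y)^\mu=\Gamma^\mu_{\alpha\beta}X^\alpha Y^\beta$. The sign of the Riemann tensor is fixed by
\begin{equation}\label{riem}
\bR_{\alpha\beta\mu\nu}=\tfrac12\big(\p_\beta\p_\mu h_{\alpha\nu}+\p_\alpha\p_\nu h_{\beta\mu}-\p_\alpha\p_\mu h_{\beta\nu}-\p_\beta\p_\nu h_{\alpha\mu}\big)+O(|\p h|^2).
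\end{equation}

\subsection{Decomposition of frames}
We call $O$ a \emph{regular vertex} if $\exp_O$ is a diffeomorphism of the closed future cone in $T_O\M$ onto $J^+(O)$ which takes the interior onto $I^+(O)$. Then $\sigma=-\frac12\bg_O(\exp_O^{-1},\exp_O^{-1})$ is smooth on $J^+(O)$. The level sets $\cH_\rho$ of $\rho=\sqrt{2\sigma}$ foliate $I^+(O)$, and $\cH_0=\mathcal C_0$. Let $\underline g$ and $k$ be the induced metric and the second fundamental form of $\cH_\rho$, and put
$$
S=-\bd\sigma,\qquad Q=\bd S-\mathrm{Id},\qquad \check k=k-\rho^{-1}\underline g .
$$
By the Gauss lemma, $S$ is the image of the scaling field of $T_O\M$, so $\bd_SS=S$. Hence $Q$ is symmetric, $QS=0$, and $Q=\rho\check k$ on $T\cH_\rho$. Unlike $k$, the tensor $Q$ is smooth up to the cone. Differentiating $\bd_SS=S$ gives
\begin{equation}\label{ricc}
\bd_SQ+Q=-Q^2-\bR(S,\cdot,S,\cdot).
\end{equation}

Suppose that the slices $\Sigma_t$ are spacelike, with unit normal $\bT=-n\bd t$. As in \cite{W} we write
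$$
S=\tit\,\bT+\tir\,\bN,\qquad u=\tit-\tir,\qquad L=\bT+\bN,\qquad \Lb=\bT-\bN ,
$$
where $\tir\ge0$ and $\bN$ is a unit vector tangent to $\Sigma_t$. Thus $\rho^2=\tit^2-\tir^2$. Where $\tir>0$, the set $S_{t,\rho}=\Sigma_t\cap\cH_\rho$ is a surface. We denote its metric by $\gamma$, its connection by $\sn$, and an orthonormal frame on it by $e_A$. Its unit normal in $\cH_\rho$ is $\Nb=\frac{\tir}{\tit\rho}S+\frac{\rho}{\tit}\bN$. Therefore
\begin{equation}\label{kQ}
\check k_{AB}=\rho^{-1}Q(e_A,e_B),\qquad k_{\Nb A}=\tit^{-1}Q(\bN,e_A),\qquad \check k_{\Nb\Nb}=\rho\,\tit^{-2}Q(\bN,\bN).
\end{equation}

\subsection{Geodesics and Jacobi fields}
Let $\Upsilon$ be a future directed causal geodesic. We normalize its affine parameter $\tau$ by $\tau=0$ and $dt/d\tau=1$ at its initial point. A prime denotes $d/d\tau$ and a dot denotes $d/dt$. Put $v=\dot\Upsilon=(1,V)$, $\mu=-\bg(v,v)\ge0$ and $\cN=t'$. Then
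\begin{equation}\label{geo}
\dot V^i=-\Gamma(v,v)^i+\Gamma(v,v)^0V^i,\qquad \frac{d}{dt}\log\cN=-\Gamma(v,v)^0 .
\end{equation}
If $\bg(X,v)=0$, the vector $Y=X-X^0v$ is tangent to $\Sigma_t$ and satisfies
\begin{equation}\label{XY}
\bg(X,X)=\bg(Y,Y)+\mu(X^0)^2,\qquad \bg(Y,v)=\mu X^0 .
\end{equation}
Choose parallel orthonormal fields $X_i$ orthogonal to $v$, three if $\Upsilon$ is timelike and two if it is null. Put $Y_i=X_i-X_i^0v$ and
$$
\cR_{ij}=\bR(v,X_i,v,X_j)=\bR(v,Y_i,v,Y_j).
$$
A Jacobi field $J$ which vanishes at two points is orthogonal to $v$. Its components $y_i=\bg(J,X_i)$ solve
\begin{equation}\label{jac}
y''+\cN^2\cR y=0 .
\end{equation}
If $y\equiv0$, then $J$ is tangent to $\Upsilon$, and so $J\equiv0$. Conjugate points are therefore detected by \eqref{jac} in both cases.

\begin{lemma}\label{reg}
Let $O=(t_O,x_O)$, with $h(O)$ small. Suppose that along each future causal geodesic from $O$ the map $\tau\mapsto t$ is a diffeomorphism of $[0,\infty)$ onto $[t_O,\infty)$, and that no point is conjugate to $O$. Suppose also that along the null ones
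\begin{equation}\label{star}
\bg\big(v,(0,x-x_O)\big)>0\qquad\text{for }t>t_O .
\end{equation}
Then $O$ is a regular vertex, and $\rho$ is the Lorentzian distance from $O$.
\end{lemma}

\begin{proof}
The set $\mathbb B$ of all $V_0$ with $(1,V_0)$ causal at $O$ is a solid ellipsoid. For $t>t_O$, let $\Phi_t(V_0)\in\mathbb R^3$ be the position at time $t$ of the corresponding geodesic. Since there are no conjugate points, $\Phi_t$ is a local diffeomorphism on $\mathbb B$, boundary included.

By the Gauss lemma the tangent planes of $\Phi_t(\p\mathbb B)$ are orthogonal to $v$. By \eqref{star} they are transversal to $x-x_O$. The radial projection from $x_O$ thus gives a local diffeomorphism $\p\mathbb B\to\mathbb S^2$, which must be a diffeomorphism. Hence $\Phi_t$ embeds $\p\mathbb B$ as the boundary of a compact star-shaped domain $D_t$. The Jacobian of $\Phi_t$ has one sign. By degree theory, an interior point of $D_t$ has one preimage and a point outside $D_t$ has none. Since $\Phi_t$ is open on the interior of $\mathbb B$, no interior point is mapped to $\p D_t$. So $\Phi_t:\mathbb B\to D_t$ is bijective.

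It follows that $\exp_O$ is a diffeomorphism of the closed cone onto the closed set $\mathcal J=\{O\}\cup\bigcup_t(\{t\}\times D_t)$. The function $\sigma$ is defined on $\mathcal J$, and $\{\sigma>0\}$ is open in $\M$. A future timelike curve $c$ from $O$ starts in this set. While it stays there, $\rho$ increases at the rate $-\bg(S/\rho,\dot c)\ge(-\bg(\dot c,\dot c))^{1/2}$. So it never leaves, and its length is at most $\rho$. Thus $I^+(O)=\{\sigma>0\}$, and $\mathcal J\subset J^+(O)\subset\overline{I^+(O)}=\mathcal J$.
\end{proof}

\section{\bf The main theorem and preliminary estimates}

\subsection{Statement of the main theorem}
Put
$$
w=1+2t+r,\qquad q=1+|t-r|,\qquad \ell=\p_t+\p_r,\qquad \lb=\p_t-\p_r .
$$
Complete $\ell,\lb$ to a flat null frame by $\hat e_1,\hat e_2$. On $r=0$ we take any unit vector for $\hat x$. The letter $U$ stands for any of $\ell,\hat e_1,\hat e_2$. Frame vectors are contracted after differentiation, so that $\p h(\ell,U)$ means $\ell^\alpha U^\beta\p h_{\alpha\beta}$. The signature of a frame component of $\bR$ is the number of its arguments equal to $\ell$ minus the number equal to $\lb$. We write $\bR_{\ge-1}$ for any component of signature at least $-1$.

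\begin{definition}
Let $0<\delta\le\frac1{100}$. The metric $\bg$ is $(\ve,\delta)$-admissible if, on $\M$,
\begin{align}
|h|+q|\p h|+q^2|\p^2h|&\le\ve w^{-1+\delta},\label{A1}\\
|\p_Uh|+q|\p_U\p h|+|\p h(\ell,U)|+\Big|\sum_A\p h(\hat e_A,\hat e_A)\Big|&\le\ve w^{-2+\delta},\label{A2}\\
w|\bR(\ell,\cdot,\ell,\cdot)|+q|\bR_{\ge-1}|&\le\ve w^{-2+\delta}.\label{A3}
\end{align}
\end{definition}

For the mass we also need
\begin{equation}\label{A4}
|\Ric|\le\ve w^{-3+\delta},\qquad |\bG(\ell,\p_t)|\le\ve q\,w^{-4+\delta}.
\end{equation}
Implicit constants may depend on $\delta$, and $\ve$ is small in terms of $\delta$. By \eqref{riem} and \eqref{A1},
\begin{equation}\label{Rall}
|\bR|\les\ve w^{-1+\delta}q^{-2}.
\end{equation}
So, up to constants, \eqref{A2} and \eqref{A3} follow from \eqref{A1} wherever $q\approx w$.

Let $\chi$ and $\chib$ be the second fundamental forms of $S_{t,\rho}$ along $L$ and $\Lb$. Let $K$ be its Gauss curvature and $\rb$ its area radius. Its Hawking mass is
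$$
m(t,\rho)=\frac{\rb}{2}\Big(1+\frac1{16\pi}\int_{S_{t,\rho}}\tr\chi\tr\chib\Big).
$$

\begin{theorem}[Main theorem]\label{main}
Let $\bg$ be $(\ve,\delta)$-admissible, with $\ve$ small.
\begin{enumerate}
\item Every point of $\M$ is a regular vertex.
\item Let $O$ be the origin. Then throughout $J^+(O)$
\begin{equation}\label{SQ}
|S-t\p_t-x^i\p_i|\les\ve t\bt^{-1+2\delta},\qquad |Q|\les\ve\bt^{-1+5\delta}.
\end{equation}
Consequently,
\begin{align}
|\tit-t|+|\tir-r|+|u-(t-r)|&\les\ve\bt^{2\delta},\label{M1}\\
|\bN-\p_r|+|\sn r|&\les\ve\bt^{-1+2\delta}&&\text{if } r\ge t/2>0,\label{M2}\\
\rho|\check k_{AB}|+t|k_{\Nb A}|+t^2\rho^{-1}|\check k_{\Nb\Nb}|&\les\ve\bt^{-1+5\delta}&&\text{if }\rho,\tir>0.\label{M3}
\end{align}
\item Let $O$ be the origin, and assume \eqref{A4}. There is a number $M_B$ such that, for $t\ge1$ and $0\le\rho\le t/2$, the surface $S_{t,\rho}$ is a sphere and
\begin{equation}\label{M4}
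|\rb^2K-1|\les\ve t^{-1+6\delta},\qquad |m(t,\rho)-M_B|\les\ve(1+\rho^2)\,t^{-1+12\delta}.
\end{equation}
\end{enumerate}
All these conclusions hold, with $\delta=10^{-4}$, for the solutions of \eqref{ekg} given by \cite[Theorem 1.3]{IP} with smooth data of sufficiently small size $\ve$.
\end{theorem}

Taking $\rho=0$ in \eqref{M4} shows that $M_B$ is the limit of the Hawking mass along asymptotically round sections of $\mathcal C_0$. This is the definition of the Bondi mass in \cite{CK}.

\begin{remark}\label{transl}
A bounded translation changes $w$ and $q$ by bounded factors. Where $r\approx w$, it changes the frame by $O(w^{-1})$. It therefore preserves \eqref{A1}--\eqref{A4} up to constants. So (2) and (3) hold for any vertex in a fixed bounded set, in coordinates centred at that vertex.
\end{remark}

\subsection{Solutions of the Einstein Klein-Gordon system}
The solutions of \cite[Theorem 1.3]{IP} are given in wave coordinates on $\M$. Their data are small in a weighted Sobolev norm. They need not be Schwarzschild anywhere, and they may decay slightly more slowly than $r^{-1}$. We use the following parts of the pointwise decay and weak peeling estimates of \cite[Chapter 6]{IP}. Here $\Omega$ is any of the Lorentz fields $\Omega_{\mu\nu}=x_\mu\p_\nu-x_\nu\p_\mu$, and $\delta_*=10^{-5}$ exceeds the losses in those estimates.
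\begin{itemize}
\item[(a)] $|f|+q|\p f|\les\ve w^{-1+\delta_*}$ for $f=h_{\alpha\beta},\ \p_ih_{\alpha\beta},\ \Omega h_{\alpha\beta}$, and $|\p_Uh|\les\ve w^{-2+\delta_*}$.
\item[(b)] $|f|+|\p f|\les\ve w^{-1+\delta_*}(1+r)^{-1/2}$ for $f=\phi,\ \p_i\phi,\ \Omega\phi$.
\item[(c)] On $\{t\ge1,\ r\ge2^{-8}t\}$, the bound \eqref{A3} holds with $C\ve$ and $\delta_*$.
\end{itemize}

\begin{proposition}\label{IPadm}
These solutions satisfy \eqref{A1}--\eqref{A4} with $C\ve$ in place of $\ve$ and with $\delta=10^{-4}$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{phi}
|\phi|+|\p\phi|\les\ve w^{-3/2+\delta_*}.
\end{equation}
This is (b) unless $t\ge1$ and $r\le t/2$. In that case, follow the flat hyperboloid through the point radially out to $r=t/2$. The derivative of $\phi$ or $\p\phi$ in this direction is $t^{-1}$ times a boost derivative. By (b) it is $O(\ve w^{-2+\delta_*}(1+r)^{-1/2})$, and integration in $r$ gives \eqref{phi}. By \eqref{ekg}, $|\Ric|\les\ve^2w^{-3+2\delta_*}$. The Einstein equations in wave coordinates now give
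\begin{equation}\label{red}
|\bg^{\mu\nu}\p_\mu\p_\nu h|\les|\p h|^2+|\Ric|\les\ve w^{-2+2\delta_*}q^{-1}.
\end{equation}
Solving for $\p_t^2h$ and using (a), we get $|\p^2h|\les\ve w^{-1+\delta_*}q^{-1}$. This suffices when $t+r\le1$, so let $t+r\ge1$.

Put $\zeta_\mu=x_\mu/\sqrt{t^2+r^2}$. Contracting $\Omega_{\mu\nu}$ with $\zeta_\nu$ shows that, for any function $f$,
\begin{equation}\label{zeta}
\p_\mu f=\zeta_\mu f^\flat+O(w^{-1}|\Omega f|),\qquad \p_\mu\p_\nu f=\zeta_\mu\zeta_\nu f^\sharp+O(w^{-1}|\Omega\p f|),
\end{equation}
where $f^\flat=\sum\zeta_\mu\p_\mu f$ and $f^\sharp=\sum\zeta_\mu\zeta_\nu\p_\mu\p_\nu f$. Moreover $|\bm^{\mu\nu}\zeta_\mu\zeta_\nu|\approx|t-r|/w$ and $|\zeta(U)|\les q/w$. If $|t-r|\ge w^{\delta_*}$, then $|\bg^{\mu\nu}\zeta_\mu\zeta_\nu|\approx q/w$. In this case \eqref{red}, \eqref{zeta} and (a) give $|h^\sharp|\les\ve w^{-1+2\delta_*}q^{-2}$. If $|t-r|\le w^{\delta_*}$, the same bound follows from our first bound on $\p^2h$. By \eqref{zeta},
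$$
|\p^2h|\les\ve w^{-1+2\delta_*}q^{-2},\qquad |\p_U\p h|\les\ve w^{-2+2\delta_*}q^{-1}.
$$

The wave coordinate condition reads $\bm^{\mu\nu}(\p_\mu h_{\nu\alpha}-\frac12\p_\alpha h_{\mu\nu})=O(|h||\p h|)$. As in \cite{LR}, contracting it with $U$ and with $\lb$ bounds the last two terms of \eqref{A2} by $C\max_U|\p_Uh|+C|h||\p h|$. This proves \eqref{A1} and \eqref{A2}. Outside the region in (c) we have $q\approx w$, so \eqref{A3} holds everywhere.

It remains to bound $\bG(\ell,\p_t)$ when $r\approx t\approx w$. There (b) and the Klein-Gordon equation give $|\p^2\phi|\les\ve w^{-3/2+\delta_*}$. Applying \eqref{zeta} to $\p_U\phi$ and to $\phi=\bg^{\mu\nu}\p_\mu\p_\nu\phi$, we obtain $|\p_U\phi|+|\phi|\les\ve q\,w^{-5/2+2\delta_*}$. Hence
$$
|\bG(\ell,\p_t)|\les\max_U|\p_U\phi||\p\phi|+|h||\p\phi|^2+\phi^2\les\ve^2q\,w^{-4+3\delta_*}.\qedhere
$$
\end{proof}

\subsection{Preliminary estimates on geodesics}
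Let $\bg$ be admissible. Then $t$ is a time function. Let $\Upsilon$ be any future causal geodesic, starting at a time $t_0\ge0$. Along it $\frac12\le\dot w\le4$. Put
$$
a=1-V\cdot\hat x,\qquad a_+=a+w^{-1+\delta},\qquad \Lambda=w^{-1}+a_+q^{-1}.
$$
Almost everywhere, $a=\frac{d}{dt}(t-r)$. The identity $\mu+|V-\hat x|^2=2a-h(v,v)$ shows that $a\ge-C\ve w^{-1+\delta}$. Hence
\begin{equation}\label{aplus}
|a|+w^{-1+\delta}+\mu+|V-\hat x|^2\les a_+\les1,\qquad v=(1-\tfrac a2)\ell+\tfrac a2\lb+V^\perp,
\end{equation}
where $V^\perp$ is the angular part of $V$, and $|V^\perp|\les a_+^{1/2}$.

\begin{lemma}\label{geod}
The geodesic $\Upsilon$ is defined for all $t\ge t_0$, and
\begin{align}
&\int_{t_0}^\infty w^{-\beta}\Lambda\,dt\les_\beta1\quad\text{for }\beta>\delta,\qquad \int_{t_0}^{t}w^{\delta}\Lambda\,dt\les w^{2\delta},\label{ghost}\\
&|\Gamma(v,v)|\les\ve w^{-1+\delta}\Lambda,\qquad |V(t)-V(t_0)|+|\log\cN|\les\ve.\label{straight}
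\end{align}
\end{lemma}

\begin{proof}
We have $a/q=\frac d{dt}\big(\operatorname{sgn}(t-r)\log q\big)$ and $q\le w$. On the segment where $2^j\le w\le2^{j+1}$ it follows that $\int\Lambda\,dt\les j+1+2^{j\delta}\les2^{j\delta}$. Summing over $j$ gives \eqref{ghost}. By \eqref{aplus}, \eqref{A1} and \eqref{A2},
$$
|\p_vh|+|\p h(v,v)|\les\max_U\big(|\p_Uh|+|\p h(\ell,U)|\big)+a_+|\p h|\les\ve w^{-1+\delta}\Lambda .
$$
This bounds $\Gamma(v,v)$. Integrating \eqref{geo} gives the last estimate, and with it the existence for all $t$.
\end{proof}

We also record that
\begin{equation}\label{Gl}
|\Gamma(\ell,\cdot)|+\Big|\sum_A\Gamma(\hat e_A,\hat e_A)\Big|\les\ve w^{-2+\delta}.
\end{equation}
Indeed, $2\bg(\Gamma(\ell,X),Y)=\p_\ell h(X,Y)+[\p_Xh(\ell,Y)-\p_Yh(\ell,X)]$. The bracket is antisymmetric in $X$ and $Y$, so we may take one of them to be $U$ and use \eqref{A2}. The second term in \eqref{Gl} is bounded by \eqref{A2} directly.

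\section{\bf Global existence of the foliation}

\subsection{Vertices anywhere in a radiating spacetime}

\begin{proposition}\label{prim}
Let $\bg$ be admissible. Along every future causal geodesic there is a smooth symmetric matrix $\cP(t)$ such that
$$
\int_{t_0}^\infty w\big(|\cP|^2+|\cN\cR-\dot\cP|\big)\,dt\les\ve .
$$
\end{proposition}

\begin{proof}
By \eqref{XY} we have $|Y_i|\les1$ and $|\bg(Y_i,v)|\le\mu^{1/2}$. Together with \eqref{aplus} this gives $|Y_i\cdot\hat x|\les a_+^{1/2}$. Both $\bd_vv$ and $\bd_vY_i$ are multiples of $v$, and $Y_i^0=0$. Therefore
\begin{equation}\label{Ydot}
\dot Y_i=\Gamma(v,Y_i)^0v-\Gamma(v,Y_i).
\end{equation}
Let $\nu=\frac1{10}$. Take a smooth $\varphi_0:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put
$$
\varphi=\varphi_0(w^\nu a)\,\varphi_0(20r/w).
$$

{\bf Step 1: The set where $\varphi\ne1$.} We claim that on this set
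\begin{equation}\label{step1}
w|\cR|\les\ve w^{-\nu+\delta}\Lambda .
\end{equation}
If $r\le w/10$, then $q\approx w$, and the claim follows from \eqref{Rall}. Otherwise $a_+\les w^{-\nu}$. By \eqref{aplus} and the bound on $Y_i\cdot\hat x$, the bivector $v\wedge Y_i$ has components of size
\begin{itemize}
\item $O(1)$ along $\ell\wedge\hat e_A$,
\item $O(a_+^{1/2})$ along $\ell\wedge\lb$ and $\hat e_1\wedge\hat e_2$,
\item $O(a_+)$ along $\lb\wedge\hat e_A$.
\end{itemize}
Hence \eqref{A3} and \eqref{Rall} give
$$
w|\cR|\les\ve w^\delta\big(w^{-2}+a_+^{1/2}w^{-1}q^{-1}+a_+^2q^{-2}\big).
$$
Since $w^{-1}\les a_+\les w^{-\nu}$, the three terms in the bracket are bounded by constant multiples of $w^{-1}\Lambda$, $w^{-1/2}\Lambda$ and $w^{-\nu}\Lambda$. This proves \eqref{step1}.

{\bf Step 2: The support of $\varphi$.} Here $a\ge w^{-\nu}$ and $r\approx w$. Put
$$
\xi=dt-dr,\qquad h^{(1)}=\tfrac12\lb^\mu\p_\mu h,\qquad h^{(2)}=\tfrac14\lb^\mu\lb^\nu\p_\mu\p_\nu h,\qquad \Xi_i=aY_i-\xi(Y_i)v .
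$$
By \eqref{A2}, $\p_\mu\p_\nu h=\xi_\mu\xi_\nu h^{(2)}+O(\ve w^{-2+\delta}q^{-1})$. Since $\xi(v)=a$, formula \eqref{riem} gives
$$
\cR_{ij}=-\tfrac12h^{(2)}(\Xi_i,\Xi_j)+O(\ve w^{-2+2\delta}q^{-1}).
$$
For the Cartesian components of $h^{(1)}$ we get in the same way
$$
\frac d{dt}h^{(1)}=a\,h^{(2)}+O(\ve w^{-2+\delta}q^{-1}).
$$
Define $\cP_{ij}=-\frac12\cN\varphi\,a^{-1}h^{(1)}(\Xi_i,\Xi_j)$, extended by zero outside the support of $\varphi$. By \eqref{geo} and \eqref{Ydot}, the derivatives of $\cN$, $a$ and $\Xi_i$ are $O(r^{-1}+|\p h|)=O(w^{-1+\delta})$. Hence $|\dot\varphi|\les w^{-1+\delta+\nu}$, and
$$
|\cP|\les\ve w^{-1+\delta+\nu}q^{-1},\qquad |\cN\varphi\cR-\dot\cP|\les\ve w^{-2+2\delta+2\nu}q^{-1}.
$$
On the support of $\varphi$ we have $q^{-1}\le w^\nu\Lambda$. Therefore
\begin{equation}\label{step2}
w\big(|\cP|^2+|\cN\varphi\cR-\dot\cP|\big)\les\ve w^{-1+2\delta+3\nu}\Lambda .
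\end{equation}
Both $\nu-\delta$ and $1-2\delta-3\nu$ exceed $\delta$. The proposition now follows from \eqref{step1}, \eqref{step2} and \eqref{ghost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $y$ solve \eqref{jac} and vanish at $t_0$ and $t_1>t_0$. In the variable $t$ the equation reads $\frac d{dt}(\cN\dot y)+\cN\cR y=0$. Also $|y(t)|^2\le w\int_{t_0}^{t_1}|\dot y|^2$. Multiplying by $y$, integrating by parts and using Proposition \ref{prim}, we find
$$
\int_{t_0}^{t_1}\cN|\dot y|^2=\int_{t_0}^{t_1}y\cdot(\cN\cR-\dot\cP)y-2\int_{t_0}^{t_1}y\cdot\cP\dot y\les\ve^{1/2}\int_{t_0}^{t_1}|\dot y|^2 .
$$
Since $\cN\approx1$, we get $y\equiv0$. So there are no conjugate points.

On a null geodesic from $O$, \eqref{straight} gives $x-x_O=(t-t_O)(V+O(\ve))$, and $|V|=1+O(\ve)$. This implies \eqref{star}, and Lemma \ref{reg} applies.
\end{proof}

\begin{remark}\label{whole}
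By time reversal, a solution of \cite{IP} extends to all $t\in\mathbb R$, and its null geodesics are then complete. Unless it is flat, not every point of the extension is a regular vertex. Indeed, $\Ric(v,v)=(v\phi)^2\ge0$ for null $v$. So a null geodesic on which $\cR\not\equiv0$ contains a pair of conjugate points \cite[Proposition 4.4.5]{HE}. If $\cR\equiv0$ on all null geodesics, the curvature is constant \cite{H}, and it vanishes because it decays.
\end{remark}

\subsection{A scale invariant condition}
For the vertex at the origin much less than admissibility is needed. Fix $0<\lambda<1$ and $0\le\kappa<1$. Put
$$
z=x/t,\qquad \Theta^2=1-|z|^2+\bt^{-\lambda},\qquad s=\bt\Theta,\qquad \mathcal K=\{t>0,\ |z|^2\le1+\tfrac12\bt^{-\lambda}\}.
$$
On $\mathcal K$ we have $\Theta^2\approx|1-|z|^2|+\bt^{-\lambda}$, so $s$ is a regularized Minkowskian proper time. For a vector $X$ put $\check X^i=X^i-X^0z^i$ and
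$$
|X|_*^2=\Theta^2(X^0)^2+|\check X|^2+\Theta^{-2}(z\cdot\check X)^2 ,
$$
and extend this norm to tensors. For $|z|\le\frac12$ it is equivalent to $|\cdot|$. For $|z|\ge\frac12$ it is equivalent to the norm in which $\Theta^{-1}\ell,\Theta\lb,\hat e_1,\hat e_2$ are orthonormal. Thus it measures tensors in the rest frame of the hyperboloids, and $|\bm|_*+|\bm^{-1}|_*\les1$.

\begin{theorem}\label{crit}
Suppose that on $\mathcal K$
\begin{equation}\label{B}
|h|_*+s|\p h|_*\le\ve,\qquad s^2|\bR|_*\le\ve\bt^{-\kappa},
\end{equation}
with $\ve$ small in terms of $\lambda$ and $\kappa$. Then the origin is a regular vertex, and $|\rho\check k|_{\underline g}\les_{\lambda,\kappa}\ve\bt^{-\kappa}$ in its chronological future.
\end{theorem}

The case $\kappa=0$ is scale invariant, and asks for no decay of $h$ in the interior. Note that $|X|+|X\wedge Y|\les\Theta^{-1}$ when $|X|_*,|Y|_*\le1$. Hence \eqref{B} holds, with $C\ve$ and $\kappa=\lambda$, whenever $|\p^jh|\le\ve\bt^{-\lambda-j}$ for $j\le2$, however small $\lambda$ is.

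\begin{proof}
{\bf Step 1: The velocity.} Along a causal geodesic from the origin put $W=V-z$. For $Y\in\mathbb R^3$ let $\|Y\|=\Theta^{-1}|(0,Y)|_*$, and put
$$
\eta^2=\|W\|^2=\Theta^{-2}|W|^2+\Theta^{-4}(z\cdot W)^2 .
$$
Then $|v|_*^2=\Theta^2(1+\eta^2)$, and $\eta\to0$ as $t\to0$. As long as $\eta$ is small and the geodesic lies in $\mathcal K$,
\begin{equation}\label{caus}
0\le\mu=1-|z|^2+O\big((\eta+\ve)\Theta^2\big).
\end{equation}
This keeps the geodesic in the interior of $\mathcal K$. It also gives $\mu\les\Theta^2$ and $\bt^{-\lambda}\le(1+C(\eta+\ve))\Theta^2$. Since $t\dot z=W$, it follows that
$$
t\frac d{dt}\log\Theta^2\ge-\lambda-C(\eta+\ve).
$$
By \eqref{B}, $G=\Gamma(v,v)$ satisfies $|G|_*\les\ve\Theta\bt^{-1}$, so $|G^0|+\|\check G\|\les\ve\bt^{-1}$. Equation \eqref{geo} reads $t\dot W=-W+t(G^0W-\check G)$. Hence
$$
\frac t2\frac d{dt}\eta^2\le-\big(1-\lambda-C(\eta+\ve)\big)\eta^2+C\ve\eta .
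$$
By continuity, $\eta\les\ve$ for all $t$. For a null geodesic, \eqref{caus} gives $|z|=1+O(\ve)$. Then $\bg(v,(0,z))=|z|^2+O(\ve)$, which proves \eqref{star}.

The bound on $G^0$ also gives $|\log(\cN(t)/\cN(t_1))|\le C\ve\log(\bt/\langle t_1\rangle)$ for $t_1\le t$. Therefore $\tau\to\infty$ as $t\to\infty$, and
\begin{equation}\label{tau}
\cN\tau\approx t,\qquad \frac1\tau\int_0^\tau\bt^{-\kappa}\,d\tau\les\bt^{-\kappa}.
\end{equation}
Here we used $\kappa+C\ve<1$.

{\bf Step 2: The Jacobi equation.} For $X$ and $Y$ as in \eqref{XY} we have
$$
\bg(Y,Y)=|Y|^2+O(\ve|Y|_*^2),\qquad z\cdot Y=\mu X^0+O(\ve\Theta|Y|_*).
$$
Since $\mu\les\Theta^2$, these relations and \eqref{XY} give $|Y|_*^2\les\bg(X,X)$. Hence $|\cR|\les\Theta^2|\bR|_*\les\ve\bt^{-2-\kappa}$.

Let $\mathcal A$ be the matrix solution of \eqref{jac} with $\mathcal A(0)=0$ and $\mathcal A'(0)=I$. While $\mathcal A$ is invertible, $\mathcal Q=\tau\mathcal A'\mathcal A^{-1}-I$ satisfies
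$$
(\tau\mathcal Q)'=-\mathcal Q^2-\tau^2\cN^2\cR,\qquad \mathcal Q(0)=0 .
$$
By \eqref{tau} and a continuity argument, $|\mathcal Q|\les\ve\bt^{-\kappa}$. Since $(\log\det(\mathcal A/\tau))'=\tau^{-1}\tr\mathcal Q$, the matrix $\mathcal A$ stays invertible. So Lemma \ref{reg} applies. On a timelike geodesic, $\mathcal Q$ is the matrix of $\rho\check k$ in the frame $X_i$.
\end{proof}

\begin{remark}\label{opt}
The theorem fails if $\bt^{-\kappa}$ in \eqref{B} is replaced by any function tending to infinity. Take $\bg=-(1+2\Phi)dt^2+dx^2$ with
$$
\Phi=2\pi^2t_0^{-2}|x|^2\,\varphi_1(t/t_0)\,\varphi_2\big(x/(\eta t_0)\big).
$$
Here $\varphi_1\in C_c^\infty(\frac12,3)$ equals $1$ on $[1,2]$, and $\varphi_2\in C_c^\infty(\mathbb R^3)$ equals $1$ near $0$. For small $\eta$ and large $t_0$ we have $|h|_*+s|\p h|_*\les\eta$ and $s^2|\bR|_*\les1$, and $h=0$ for $t\le t_0/2$. The axis $x=0$ is a geodesic with $\cR=4\pi^2t_0^{-2}I$ on $[t_0,2t_0]$. So it has a point conjugate to the origin in that interval.
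\end{remark}

\section{\bf Radial comparison}

\subsection{The main estimates in the whole future}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Along a geodesic from the origin we have $w\approx\bt$, $\tau\approx t$ and $S=\tau\Upsilon'$. Hence $(S^\mu-x^\mu)'=-\tau\cN^2\Gamma(v,v)^\mu$. Lemma \ref{geod} bounds the integral of the right side by $C\ve\min(t,\bt^{2\delta})$. This is the first estimate in \eqref{SQ}. Since $v=S/S^0$, it implies
$$
|v-\ell|\les q\bt^{-1+2\delta}.
$$
Expand $v=\ell+(v-\ell)$, and note that every component of $\bR(\ell,\cdot,\cdot,\cdot)$ has signature at least $-1$. Then \eqref{A3}, \eqref{Rall}, \eqref{Gl} and \eqref{A1} give
\begin{equation}\label{tidal}
|\bR(v,\cdot,v,\cdot)|\les\ve\bt^{-3+5\delta},\qquad |\Gamma(v,\cdot)|\les\ve\bt^{-2+3\delta}.
\end{equation}
The second bound is integrable. So the parallel transport of the Cartesian frame stays $O(\ve)$ close to the Cartesian frame. In this parallel frame \eqref{ricc} reads
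\begin{equation}\label{ricc2}
(\tau Q)'=-Q^2-\tau^2\cN^2\,\bR(v,\cdot,v,\cdot),\qquad Q(O)=0.
\end{equation}
Hence $|Q|\les t^{-1}\int_0^t(|Q|^2+\ve\bt^{-1+5\delta})\,dt$. A continuity argument gives the second estimate in \eqref{SQ}.

Since $\bT=\p_t+O(\ve\bt^{-1+\delta})$, the first estimate in \eqref{SQ} gives
$$
|\tit-t|+|\tir\bN-x^i\p_i|\les\ve t\bt^{-1+2\delta}.
$$
This proves \eqref{M1} and \eqref{M2}. Finally, \eqref{M3} follows from \eqref{kQ}.
\end{proof}

\subsection{Sharp estimates in the Schwarzschild zone}\label{sz}
We now take the setting of \cite[Section 5]{W}. Fix $T\ge5$, on which constants may depend, and let $0\le M\le\ve$. Put $\mathsf r=r+2M$, and define
$$
\hat u=t-r-4M\log(r-2M),\qquad \cZ=\{t\ge T,\ r>2M,\ \hat u\le\hat u|_{t=T,\,r=2}\}.
$$
We assume that on $\cZ$ the metric is the Schwarzschild metric of mass $2M$,
$$
\bg=-n^2dt^2+n^{-2}dr^2+\mathsf r^2d\omega^2,\qquad n^2=1-4M/\mathsf r .
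$$
We also assume that $\|h\|_{C^2}\le\ve$ on $\{0\le t\le T+1,\ r\le3T\}$, which is a statement of local theory. Nothing is assumed elsewhere. The vertex is $O=(0,x_O)$ with $|x_O|\le\ve$. We put $Z^s=\cZ\cap I^+(O)$ and $\varpi=\bN(r)$.

In $\cZ$ a geodesic has the conserved quantities
$$
E=n^2t',\qquad j=\mathsf r^2|\omega'|,\qquad \mu_0=-\bg(\Upsilon',\Upsilon'),\qquad p=\sqrt{E^2-\mu_0}.
$$
At a point of $Z^s$, let $b=j/p$ be the impact parameter of the geodesic arriving from $O$.

\begin{theorem}[Sharp estimates in $Z^s$]\label{schw}
The hyperboloids foliate $Z^s$ smoothly. In $Z^s$ we have $t\approx r\approx\tir$, $\rho^2\les t$, $b\les\ve$, and
\begin{align}
&n-\varpi=\frac{b^2}{2r^2}\big(1+O(\ve t^{-1})\big),\qquad |\sn r|=\frac br\big(1+O(\ve t^{-1})\big),\label{S1}\\
&|u-\hat u|+t\Big|\frac{\tir}{r}-n^{-1}\Big|\les\ve,\label{S2}\\
&\rho t|\check k_{AB}|+t^2|k_{\Nb A}|+\frac{t^3}{\rho\log t}|\check k_{\Nb\Nb}|\les\ve.\label{S3}
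\end{align}
The Weyl components in the frame $\{L,\Lb,e_A\}$, in the notation of \cite{CK}, satisfy
\begin{equation}\label{S4}
|\beta|=|\underline\beta|\approx Mb\,t^{-4},\qquad |\alpha|=|\underline\alpha|\approx|\varrho+4M\mathsf r^{-3}|\approx Mb^2t^{-5}.
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1: Existence.} On $\cZ$ we have $r\ge2$ and $r\approx w$. Replace $h$ by $\varphi_1h+(1-\varphi_1)\varphi_2(r/w)h_S$, where $\bm+h_S$ is the Schwarzschild metric. The cutoff $\varphi_1$ equals $1$ on $\{t\le T,\ r\le2T\}$ and is supported in $\{t<T+1,\ r<3T\}$. The cutoff $\varphi_2$ vanishes near $0$, and $\varphi_2(r/w)=1$ on $\cZ\cup\{r\ge w/10\}$.

The new metric satisfies $|\p^ih|\les\ve w^{-1-i}$ for $i\le2$. So it is $(C\ve,\frac1{100})$-admissible. In $\cZ$ the function $\hat u$ is nondecreasing along future causal curves. Hence a causal curve from $O$ to a point of $\cZ$ lies in $\{t\le T,\ r\le2T\}\cup\cZ$, where the two metrics agree. Theorem \ref{main} and Remark \ref{transl} now give the foliation. They also give the bounds on $Q$ and on parallel transport obtained above.

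{\bf Step 2: The radial motion.} Consider a geodesic from $O$ to a point of $Z^s$, with initial velocity $(1,V_0)$. For $t\le T$ it is $O(\ve)$ close in $C^1$ to the ray $\tau(1,V_0)$. At $t=T$ it has $r\ge2$. Let $\tau_T$ be its parameter there. Then $E=1+O(\ve)$, $j=O(\ve)$ and $p=|V_0|+O(\ve)\approx1$. At $\tau=\tau_T$ we also have
\begin{equation}\label{init}
r'=p+O(\ve),\qquad r=p\tau+O(\ve),\qquad \hat u=(E-p)\tau+O(\ve)=\frac{\mu_0\tau}{E+p}+O(\ve).
\end{equation}
For $\tau\ge\tau_T$ the conservation laws give
\begin{equation}\label{rad}
r'^2=p^2+\frac{4M\mu_0}{\mathsf r}-\frac{n^2j^2}{\mathsf r^2},\qquad \hat u'=\frac{E-r'}{n^2}=\frac{\mu_0+j^2\mathsf r^{-2}}{E+r'} .
\end{equation}
Thus $r'\approx1$ and $r\approx\tau\approx t$. Since $\hat u$ is bounded above in $\cZ$, the second equation gives $\mu_0\tau\les1$. Equivalently, $\rho^2=\mu_0\tau^2\les t$. The first equation gives $r'=p+O(\ve\mu_0\tau^{-1}+\ve^2\tau^{-2})$. The integral of this error is $O(\ve\mu_0\log\tau+\ve^2)=O(\ve)$. Integrating \eqref{rad}, we see that the formulas for $r$ and $\hat u$ in \eqref{init} hold throughout $Z^s$.

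On the other hand $n\tit=E\tau$, and so
$$
n\tir=\tau\big(p^2+4M\mu_0/\mathsf r\big)^{1/2}=p\tau+O(\ve),\qquad u=\frac{\rho^2}{\tit+\tir}=\frac{\mu_0\tau}{E+p}+O(\ve).
$$
This proves \eqref{S2}.

{\bf Step 3: The angle.} Let $\psi$ be the angle between $\bN$ and the unit vector $e_r=n\p_r$. The angular part of $S$ has length $\tau j/\mathsf r$. Hence
$$
\sin\psi=\frac{\tau j}{\mathsf r\,\tir}=\frac br\big(1+O(\ve t^{-1})\big).
$$
Since $\varpi=n\cos\psi$ and $|\sn r|=n\sin\psi$, we obtain \eqref{S1}.

Relative to $\bT$, the Schwarzschild curvature has no magnetic part. Its electric part is $\mathbf E=2M\mathsf r^{-3}(g-3e_r\otimes e_r)$, where $g$ is the metric of $\Sigma_t$. So $\varrho=\mathbf E(\bN,\bN)=-4M\mathsf r^{-3}+6M\mathsf r^{-3}\sin^2\psi$. Up to constants, $\beta$ and $\underline\beta$ equal $\mathbf E(\bN,e_A)$, while $\alpha$ and $\underline\alpha$ equal the traceless part of $\mathbf E(e_A,e_B)$. This gives \eqref{S4}.

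{\bf Step 4: The second fundamental form.} By \eqref{rad} and $\mu_0\les t^{-1}$, we have $v=\hat L+O(t^{-1})$, where $\hat L=\p_t+n^2\p_r$. This is a repeated principal null direction, so $\bR(\hat L,\cdot,\hat L,\cdot)$ is a multiple of $\hat L\otimes\hat L$. Since $|\bR|\les\ve t^{-3}$, it follows that
$$
\bR(v,\cdot,v,\cdot)=c\,\Upsilon'\otimes\Upsilon'+O(\ve t^{-4}),\qquad |c|\les\ve t^{-3}.
$$
The tensor $\Upsilon'\otimes\Upsilon'$ is parallel, and $\int|Q|^2d\tau\les\ve^2$ by \eqref{SQ}. Integrating \eqref{ricc2} from $\tau_T$ gives
$$
\tau Q=f\,\Upsilon'\otimes\Upsilon'+O(\ve),\qquad |f|\les\ve\log t .
$$
Since $e_A$ is orthogonal to $\Upsilon'$, we get $|Q(\cdot,e_A)|\les\ve t^{-1}$ and $|Q(\bN,\bN)|\les\ve t^{-1}\log t$. Now \eqref{S3} follows from \eqref{kQ}.
\end{proof}

\begin{remark}\label{false}
Theorem 5.12 of \cite{W} states that $n-\varpi\les\ve t^{-4}$ and $|\sn r|\les\ve^{1/2}t^{-2}$. By \eqref{S1}, the sharp bounds are
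$$
n-\varpi\les\ve^2t^{-2},\qquad |\sn r|\les\ve t^{-1}.
$$
For $\bg=\bm$ this is explicit: $\bN=(x-x_O)/|x-x_O|$, so $1-\varpi\sim|x_O\times\hat x|^2/(2r^2)$.

In general, let the assumptions on the metric hold with $\ve_0$, and take $|x_O|=C_1\ve_0$ with $C_1$ a large constant. Then $j=|x_O\times V_0|+O(\ve_0)$. So $b\approx|x_O|$ on the null and nearly null geodesics with $V_0\perp x_O$, and both bounds are attained on every slice. Such vertices are allowed in \cite{W}, where $O$ lies on the normal geodesic through the coordinate origin of the initial slice. Indeed, a diffeomorphism of size $C_1\ve_0$, supported in the unit ball, moves that origin. It keeps the data small and does not change $t$ or $r$ in $\cZ$.

The discrepancy comes from \cite[Lemma 5.1(iii)]{W}, where polar Christoffel symbols are inserted into a Cartesian formula. The coefficient $2(r-M)$ there should be $r-2M$. In the same way, \eqref{S4} replaces the rates $t^{-5}$ and $t^{-7}$ in \cite[Proposition 4.15]{W}. The other three estimates of \cite[Theorem 5.12]{W} are correct, and are contained in \eqref{S2} and \eqref{S3}.
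\end{remark}

\section{\bf Hawking mass and Bondi mass}

In this section we prove Theorem \ref{main}(3). Let $t\ge1$ and $0\le\rho\le t/2$. We write $f=O_i(t^{-c})$ if $|f|\les\ve t^{-c+i\delta}$.

By \eqref{SQ}, $\rho^2=t^2-r^2+O(\ve t^2)$ in $J^+(O)$, and $\p_r\sigma<0$ for $r\ge t/2$. Since $D_t$ is star-shaped, $S_{t,\rho}$ is a radial graph over $\mathbb S^2$ and lies in $\{r\ge t/2\}$. Put $P=\sum_A\bg(\bd_{e_A}\bT,e_A)$.

\begin{lemma}\label{sph}
On $S_{t,\rho}$ we have $|\bd\bT|\les\ve t^{-1+\delta}q^{-1}$, and
\begin{align}
&P,\ \bd_L\bT,\ \sn n=O_3(t^{-2}),\qquad \bR(\bT,\bN,\bT,\bN)=O_5(t^{-3}),\label{L1}\\
&\chi-\rb^{-1}\gamma,\ \tr\chib+2\rb^{-1}=O_6(t^{-2}),\qquad K-\rb^{-2}=O_6(t^{-3}),\qquad \rb\approx t.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
We have $\bd_\mu\bT_\nu=-\p_\mu n\,\p_\nu t+n\Gamma^0_{\mu\nu}$, which gives the bound on $\bd\bT$. By \eqref{M2}, $L=\ell+O_2(t^{-1})$, and we can choose $e_A=\hat e_A+O_2(t^{-1})$. The first estimates in \eqref{L1} now follow from \eqref{Gl}, \eqref{A1} and \eqref{A2}. The curvature bound follows from \eqref{tidal}, because $\bT\wedge S=\tir\,\bT\wedge\bN$.

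Since $\tir L=S-u\bT$ and $\Lb=2\bT-L$, on $S_{t,\rho}$ we have
$$
\tir\chi=\gamma+Q-u\,\bd\bT,\qquad \chib=2\,\bd\bT-\chi .
$$
By \eqref{M1}, $|u|\les q\,t^{2\delta}$. Therefore
$$
\chi=\tir^{-1}\gamma+O_5(t^{-2}),\qquad \tr\chib=2P-\tr\chi,\qquad \hat{\chib}=O_1(t^{-1}).
$$
The Gauss equation is
\begin{equation}\label{gauss}
K=\bR(e_1,e_2,e_1,e_2)-\tfrac14\tr\chi\tr\chib+\tfrac12\hat\chi\cdot\hat{\chib},
\end{equation}
and $\bR(e_1,e_2,e_1,e_2)=-\bR(\bT,\bN,\bT,\bN)+O(|\Ric|)$. Hence $K=\tir^{-2}+O_6(t^{-3})$. By \eqref{M1}, $\tir=\sqrt{t^2-\rho^2}+O_2(1)$. The Gauss--Bonnet theorem then gives $\rb=\sqrt{t^2-\rho^2}+O_6(1)$, and \eqref{L2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The first estimate in \eqref{M4} is contained in \eqref{L2}. Let $H=\frac12(\tr\chi-\tr\chib)$ be the mean curvature of $S_{t,\rho}$ in $\Sigma_t$, and put
$$
\mathfrak m(t,\rho)=\rb-\frac1{8\pi}\int_{S_{t,\rho}}H .
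$$
Expanding the product below and using \eqref{L2}, we find
\begin{equation}\label{mm}
m-\mathfrak m=\frac{\rb}{32\pi}\int_{S_{t,\rho}}\Big(\tr\chi-\frac2{\rb}\Big)\Big(\tr\chib+\frac2{\rb}\Big)=O_{12}(t^{-1}).
\end{equation}
It therefore suffices to study $\mathfrak m$.

{\bf Step 1: Along the cone.} The spheres $S_{t,0}$ move with velocity $nL$. On the cone $\bd_LL=\varkappa L$, with $\varkappa=\bg(\bd_L\bT,\bN)$. Put $\etab_A=\frac12\bg(\bd_L\Lb,e_A)=\bg(\bd_L\bT,e_A)$. The Raychaudhuri equation and the cross focusing equation, combined with \eqref{gauss}, read (see \cite[Chapter 7]{CK} for the vacuum case)
\begin{align*}
L\tr\chi&=\varkappa\tr\chi-\tfrac12(\tr\chi)^2-|\hat\chi|^2-\bG(L,L),\\
L\tr\chib&=-\varkappa\tr\chib-\tr\chi\tr\chib-2K+2\sn\cdot\etab+2|\etab|^2+\bG(L,\Lb).
\end{align*}
The area element grows at the rate $n\tr\chi$, so $8\pi\rb\,\frac{d\rb}{dt}=\int n\tr\chi$. Integrating $\sn\cdot\etab$ by parts, and using $\int(\rb^{-2}-K)=0$, we obtain
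\begin{align*}
16\pi\frac{d}{dt}\mathfrak m(t,0)={}&\int n\Big[|\hat\chi|^2+2|\etab|^2-\frac12\Big(\tr\chi-\frac2{\rb}\Big)^2-2\varkappa P+2\bG(L,\bT)\Big]\\
&+2\int\Big[(n-1)(\rb^{-2}-K)-\sn n\cdot\etab\Big].
\end{align*}
On the cone $u=0$, so $q\les t^{2\delta}$ by \eqref{M1}. Then \eqref{A4} gives $\bG(L,\bT)=O_3(t^{-4})$. By Lemma \ref{sph}, every other integrand is $O_{12}(t^{-4})$. Hence $\frac d{dt}\mathfrak m(t,0)=O_{12}(t^{-2})$. So $\mathfrak m(t,0)$ has a limit $M_B$, and
\begin{equation}\label{cone}
\mathfrak m(t,0)-M_B=O_{12}(t^{-1}).
\end{equation}

{\bf Step 2: Across the hyperboloids.} Fix $t$. As $\sigma=\rho^2/2$ increases, the sphere moves in $\Sigma_t$ with velocity $-\tir^{-1}\bN$. Let $\theta$ be its second fundamental form in $\Sigma_t$, and let $\mathrm{Ric}_\Sigma$ be the Ricci tensor of $\Sigma_t$. In the variation of $H$, the Laplacian of the speed integrates to zero. The variation formulas for area and mean curvature therefore give
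$$
8\pi\frac{d\mathfrak m}{d\sigma}=-\int\frac1{\tir}\Big[H\Big(\frac1{\rb}-\frac H2\Big)+|\hat\theta|^2+\mathrm{Ric}_\Sigma(\bN,\bN)\Big].
$$
Here $H=\tr\chi-P=2\rb^{-1}+O_6(t^{-2})$ and $\hat\theta=O_1(t^{-1})$. By the Gauss equation of $\Sigma_t$,
$$
\mathrm{Ric}_\Sigma(\bN,\bN)=\Ric(\bN,\bN)+\bR(\bT,\bN,\bT,\bN)+O(|\bd\bT|^2)=O_2(t^{-2}).
$$
Hence $d\mathfrak m/d\sigma=O_2(t^{-1})$, and
$$
|\mathfrak m(t,\rho)-\mathfrak m(t,0)|\les\ve\rho^2t^{-1+2\delta}.
$$
Together with \eqref{mm} and \eqref{cone}, this proves \eqref{M4}.
\end{proof}

The last assertion of Theorem \ref{main} follows from Proposition \ref{IPadm}. This completes the proof of the theorem.

\begin{remark}
The modified metric of Section \ref{sz} satisfies \eqref{A4}, since it is vacuum outside a set on which $q\approx w$. By \eqref{gauss}, $m=\frac{\rb}{8\pi}\int(-\varrho+\frac12\hat\chi\cdot\hat{\chib})$ on the spheres contained in $\cZ$. There $\hat{\chib}=-\hat\chi$, so \eqref{L2} and \eqref{S4} give $M_B=2M$. This is the value found in \cite[Proposition 7.2]{W}.
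\end{remark}

\end{document}
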